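\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Critical Points and Jacobians for the Helmholtz Equation]
{Critical Points and Jacobians of Solutions to the Helmholtz Equation: the Number of Frequencies}
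\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-zero constraints for the solutions of
\[
\left\{ \begin{array}{l}
-\dv(a\,\nabla u_{\omega}^{g})-\omega qu_{\omega}^{g}=0\quad\text{in $\Omega$,}\\
u_{\omega}^{g}=g\quad\text{on $\bo$,}
\end{array}\right.
\]
where $\Omega\subset\R^d$ is bounded and $d\ge3$. If $a$ is Lipschitz and $q$ is bounded, then for any two distinct non-resonant frequencies and a generic $g$ the two solutions have no critical point in common. Nothing is assumed on the multiplicity of the eigenvalues. If the domain and the coefficients are $C^{1,1}$, then for $d$ generic boundary values and almost any $d+1$ frequencies the corresponding Jacobians have no zero in common. In three dimensions this gives two frequencies for the gradient and four for the Jacobian, and neither number can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

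Let $\Omega\subset\R^2$ be bounded and convex, and let $a$ be a uniformly elliptic, H\"older continuous matrix field. If $u^1$ and $u^2$ solve $\dv(a\nabla u^i)=0$ in $\Omega$ and $u^i=x_i$ on $\bo$, then
\begin{equation}\label{eq:rkc}
\det(\nabla u^1,\nabla u^2)(x)\neq0,\qquad x\in\Omega.
\end{equation}
For $a\equiv1$ this is an instance of the Rad\'o--Kneser--Choquet theorem; for variable coefficients see \cite{AN}. Nothing of the kind survives in higher dimensions \cite{Lau,BMN,Cap}. In fact, Alberti, Bal and Di Cristo \cite{ABD} proved that in 3D every prescribed boundary value produces a critical point for some smooth conductivity.

When the equation contains a frequency, one may keep the boundary values fixed and try to displace the degenerate points by changing the frequency \cite{A13,A15}. The model problem is
\begin{equation}\label{eq:helm}
\left\{ \begin{array}{l}
-\dv(a\,\nabla u_{\omega}^{g})-\omega qu_{\omega}^{g}=0\quad\text{in $\Omega$,}\\
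u_{\omega}^{g}=g\quad\text{on $\bo$.}
\end{array}\right.
\end{equation}
In \cite{A13,A15} the constraint is known to hold at $\omega=0$, for instance by \eqref{eq:rkc}, and is carried to other frequencies by analytic continuation. Under the same hypothesis at $\omega=0$, Alberti and Capdeboscq \cite{AC16} showed that $d+1$ generic frequencies are enough in dimension $d$ if the coefficients are real analytic. They left the non-analytic case open.

Alberti \cite{A16} removed the hypothesis at $\omega=0$ for the constraint $\nabla u\ne0$. He introduced a spectral condition on $g$, called admissibility, under which the gradients $\nabla u^g_\omega$ do not all vanish at the same point when $\omega$ runs over a sufficiently fine grid. He also proved that admissibility is generic if $a\in C^2$, $q\in C^1$ and all the eigenvalues are simple. Three questions remain from that paper. How many frequencies are needed when the coefficients are not analytic? Is admissibility generic when the spectrum is not simple? Is there a similar theorem for the Jacobian, which would be a multi-frequency Rad\'o--Kneser--Choquet theorem in 3D?

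We give the following answers, stated here for $d=3$. If $a$ is Lipschitz and $q$ is bounded, then \emph{any two} distinct non-resonant frequencies remove all the critical points for a generic $g$, whatever the spectrum (Theorem~\ref{thm:two}). As a consequence, the admissible boundary values form an open and dense set (Corollary~\ref{cor:adm}). If $\Omega$, $a$ and $q$ are $C^{1,1}$, then for \emph{three} generic boundary values and almost any \emph{four} frequencies we have
\[
\sum_{j=1}^4\bigl|\det(\nabla u^{g_1}_{\omega_j},\nabla u^{g_2}_{\omega_j},\nabla u^{g_3}_{\omega_j})(x)\bigr|>0,\qquad x\in\Omega,
\]
and the determinant may be replaced by any non-zero polynomial in the solutions and their gradients (Theorem~\ref{thm:jac}). For suitable, arbitrarily small perturbations of $(x_1,x_2,x_3)$ the Jacobian inequality holds up to the boundary. The numbers two and four are optimal (Example~\ref{exa:one} and Proposition~\ref{prop:sharp}). Finally, under the very hypotheses of the main theorem of \cite{A16}, almost any four frequencies suffice in $\Omega$ for \emph{every} admissible $g$ (Theorem~\ref{thm:holder}).

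Constraints of this type are needed for the stable inversion of internal data in hybrid imaging \cite{AC18}. At a fixed frequency they can be enforced by the Runge approximation \cite{BU}, at the price of additional boundary values. Alberti and Capdeboscq \cite{AC22} obtained a Jacobian matrix of full rank with $2d$ generic boundary values; see \cite{CD} for piecewise regular coefficients and \cite{A22} for random boundary values. We use $d$ boundary values, the least possible number, each at several frequencies. As in \cite{GW,AC22}, our last step is a count of dimensions. The new difficulty is that one boundary value has to control several solutions at once, and this is not always possible: if $\Omega$ is a ball centred at $0$ and $a\equiv q\equiv1$, then all the vectors $\nabla u^g_\omega(0)$ are multiples of $\int_{\bo}g(y)y\,dy$. The core of the paper consists in showing that such points are rare. For two given frequencies they form a null set (Proposition~\ref{prop:null}). If the frequencies may be chosen, the first order jets of any number of solutions are independent at every interior point, with at most one exception (Proposition~\ref{prop:indep}). The latter result comes from the limit $\omega\to-\infty$. The idea of combining holomorphicity with asymptotics for large frequencies was suggested in the conclusions of \cite{A15}.

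The statements are collected in Section~\ref{sec:main}. Theorems~\ref{thm:holder} and~\ref{thm:two} are proved in Sections~\ref{sec:holder} and~\ref{sec:two}. Section~\ref{sec:indep} contains the independence of the jets, from which Theorem~\ref{thm:jac} is derived in Section~\ref{sec:jac}. Section~\ref{sec:sharp} deals with optimality and with what remains open.

\section{Main Results}\label{sec:main}

Throughout the paper, $d\ge3$, $\alpha\in(0,1)$ and $\Omega\subset\R^d$ is a bounded domain of class $C^{1,\alpha}$ with outer unit normal $\nu$. The coefficients $a=a^T\in C^{0,\alpha}(\Ob;\R^{d\times d})$ and $q\in L^\infty(\Omega;\R)$ satisfy
\begin{equation}\label{eq:ell}
\Lambda^{-1}I\le a\le\Lambda I,\qquad \Lambda^{-1}\le q\le\Lambda
\end{equation}
for some $\Lambda\ge1$. The boundary values belong to $X=C^{1,\alpha}(\Ob;\R)$. A property is \emph{generic} if it holds on a countable intersection of open and dense sets.

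We write $\Sigma=\{\lambda_1<\lambda_2\le\dots\}$ for the Dirichlet spectrum of \eqref{eq:helm}, $\varphi_l$ for real eigenfunctions forming an orthonormal basis of $L^2(\Omega,q\,dx)$, and $\psi_l=a\nabla\varphi_l\cdot\nu$. For $\lambda\in\Sigma$ set
\[
\Pi_\lambda g=\sum_{l:\lambda_l=\lambda}(g,\psi_l)_{L^2(\bo)}\,\varphi_l .
\]

\begin{defn}[\cite{A16}]
A boundary value $g\in X$ is \emph{admissible} if the vector fields $\nabla\Pi_\lambda g$, $\lambda\in\Sigma$, have no common zero in $\Ob$.
\end{defn}

Given a compact interval $\A$, let $K^{(n)}$ be the uniform grid of $2^n+1$ points in $\A$, endpoints included. The main theorem of \cite{A16} asserts that for each admissible $g$ there is some $n$, depending on $g$, with
\begin{equation}\label{eq:old}
\sum_{\omega\in K^{(n)}\setminus\Sigma}|\nabla u^g_\omega(x)|>0,\qquad x\in\Ob.
\end{equation}
Equivalently, the relatively open sets $\Omega_\omega=\{\nabla u_\omega^g\neq0\}$ cover $\Ob$. Our first result replaces the grid by two arbitrary frequencies.

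\begin{thm}\label{thm:two}
Assume that $a$ is Lipschitz, and let $\omega_1,\omega_2\in\R\setminus\Sigma$ be distinct. For a generic $g\in X$ we have
\begin{equation}\label{eq:two}
|\nabla u^g_{\omega_1}(x)|+|\nabla u^g_{\omega_2}(x)|>0
\end{equation}
for every $x\in\Omega$. If $\alpha>1-1/d$, the set of those $g$ for which \eqref{eq:two} holds for every $x\in\Ob$ is open and dense in $X$.
\end{thm}

In particular, if $\alpha>1-1/d$ and the endpoints of $\A$ are not eigenvalues, then \eqref{eq:old} holds with $n=0$ for a generic $g$. The next statement needs no restriction on $\alpha$.

\begin{cor}\label{cor:adm}
If $a$ is Lipschitz, the admissible boundary values form an open and dense subset of $X$.
\end{cor}

We turn to the Jacobian and to more general constraints. Denote the first order jet of the solution by
\[
J_\omega(x)g=\bigl(u^g_\omega(x),\nabla u^g_\omega(x)\bigr).
\]
Let $\I$ be the set of those $G=(g_1,\dots,g_d)\in X^d$ whose restriction to $\bo$ is an immersion into $\R^d$. It is open and contains the identity map.

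\begin{thm}\label{thm:jac}
Assume that $\Omega$ is of class $C^{1,1}$ and that $a$ and $q$ belong to $C^{1,1}(\Ob)$.
\begin{enumerate}
\item Let $m\ge1$ and let $\zeta$ be a non-zero real polynomial on $(\R^{d+1})^m$. For a generic $(g_1,\dots,g_m)\in X^m$, almost every $(\omega_1,\dots,\omega_{d+1})\in(\R\setminus\Sigma)^{d+1}$ satisfies
\[
\sum_{j=1}^{d+1}\bigl|\zeta\bigl(J_{\omega_j}(x)g_1,\dots,J_{\omega_j}(x)g_m\bigr)\bigr|>0,\qquad x\in\Omega.
\]
\item Let $\alpha>\frac{d-1}{d+1}$. For every $(g_1,\dots,g_d)$ in an open and dense subset of $\I$, the tuples $(\omega_1,\dots,\omega_{d+1})\in(\R\setminus\Sigma)^{d+1}$ such that
\begin{equation}\label{eq:jac}
\sum_{j=1}^{d+1}\bigl|\det(\nabla u^{g_1}_{\omega_j},\dots,\nabla u^{g_d}_{\omega_j})(x)\bigr|>0,\qquad x\in\Ob,
\end{equation}
form an open set of full measure.
\end{enumerate}
\end{thm}

Part (1) covers $u^{g_1}$, $\partial_{x_1}u^{g_1}$, the Jacobian, the augmented Jacobian $\det(Jg_1,\dots,Jg_{d+1})$ and all their products. The restriction to $\I$ in part (2) is necessary, because the tangential derivatives of $u^{g_i}_\omega$ on $\bo$ are those of $g_i$.

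Our third theorem requires neither genericity of $g$ nor additional regularity.

\begin{thm}\label{thm:holder}
Let $g\in X$ be admissible and $N\ge d+1$. For almost every $(\omega_1,\dots,\omega_N)\in(\R\setminus\Sigma)^N$ we have $\sum_{j=1}^N|\nabla u^g_{\omega_j}|>0$ in $\Omega$. If moreover $N>(d-1)/\alpha$, the same is true in $\Ob$.
\end{thm}

A single frequency cannot replace the two in Theorem~\ref{thm:two}, even if it is chosen after $g$.

\begin{example}\label{exa:one}
Take any $\Omega$, $a$ and $q$, and let $\A\subset(0,\lambda_1)$. Fix $x_0\in\Omega$. For $g\equiv1$, the maximum principle gives $\min_{\omega\in\A}u^g_\omega(x_0)>1$. Hence, for all $g$ close to $1$ and all $\omega\in\A$, the solution $u^g_\omega$ has an interior maximum.
\end{example}

The corresponding statement for the Jacobian is the following.

\begin{prop}\label{prop:sharp}
Let $\Omega$ be the unit ball of $\R^3$, $q\equiv1$, and let $a$ be a constant diagonal matrix with distinct positive entries. There exist an interval $\A\subset(0,\lambda_1)$ and a non-empty open set $\mathcal O\subset\I$ such that, for every $G\in\mathcal O$ and all $\omega_1,\omega_2,\omega_3\in\A$, the three Jacobians $\det(\nabla u^{g_1}_{\omega_j},\nabla u^{g_2}_{\omega_j},\nabla u^{g_3}_{\omega_j})$ have a common zero in $\Omega$.
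\end{prop}

\begin{rem}
In the statements on $\Ob$ in Theorems~\ref{thm:jac} and~\ref{thm:holder}, the $N$-tuples of frequencies in $\A$ that are resonant or fail form a compact null set. Therefore the frequencies may be taken from the grids, and the proportion of successful tuples in $(K^{(n)})^N$ tends to $1$ as $n\to\infty$.
\end{rem}

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

Let $Tf\in H^1_0(\Omega)$ be the solution of $-\dv(a\nabla Tf)=qf$. By elliptic regularity \cite[Chapter 8]{GT}, $g\mapsto u^g_0$ is bounded on $X$, the operator $T$ is bounded from $L^\infty(\Omega)$ to $C^{1,\alpha}(\Ob)$, and some power $T^s$ is bounded from $L^2(\Omega)$ to $C^{1,\alpha}(\Ob)$. In particular, $T$ is compact on $C^{1,\alpha}(\Ob;\C)$. Since
\begin{equation}\label{eq:resolvent}
u^g_\omega=u^g_0+\omega Tu^g_\omega,
\end{equation}
the map $\omega\mapsto u^g_\omega=(I-\omega T)^{-1}u_0^g$ is holomorphic from $\C\setminus\Sigma$ to $C^{1,\alpha}(\Ob;\C)$. The first half of the next lemma is the main step in \cite{A16}.

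\begin{lem}\label{lem:residue}
Take $g\in X$ and $x\in\Ob$. If $\nabla\Pi_\lambda g(x)\neq0$ for some $\lambda\in\Sigma$, then $\omega\mapsto\nabla u^g_\omega(x)$ does not vanish identically. If $x\in\Omega$, the converse holds too.
\end{lem}

\begin{proof}
Green's formula gives $u^g_\omega=\sum_{\lambda\in\Sigma}(\omega-\lambda)^{-1}\Pi_\lambda g$ in $L^2(\Omega)$. Iterating \eqref{eq:resolvent} we find
\[
u^g_\omega=\sum_{j<s}\omega^jT^ju^g_0+\omega^sT^su^g_\omega
=\sum_{j<s}\omega^jT^ju^g_0+\sum_{\lambda\in\Sigma}\frac{(\omega/\lambda)^s}{\omega-\lambda}\,\Pi_\lambda g,
\]
with convergence in $C^1(\Ob)$. As $\omega\to\lambda$, the function $(\omega-\lambda)u^g_\omega$ tends to $\Pi_\lambda g$ in $L^2(\Omega)$, hence in $C^1(\Ob)$ by the first equality. This proves the first claim.

If $\nabla\Pi_\lambda g(x)=0$ for all $\lambda$, the second equality shows that $\nabla u^g_\omega(x)$ is a polynomial in $\omega$. For $\omega=-k^2$ we have $|u^g_\omega|\le\|g\|_\infty$, and Caccioppoli's inequality gives $k\|u^g_\omega\|_{L^2(B')}\le C\|u^g_\omega\|_{L^2(B)}$ for balls $B'\Subset B\subset\Omega$. By iteration, $u^g_{-k^2}$ tends to zero in $L^2_{\rm loc}(\Omega)$ faster than any power of $1/k$. If $x\in\Omega$, the interior gradient estimate on $B(x,1/k)$ yields $\nabla u^g_{-k^2}(x)\to0$. So the polynomial is zero.
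\end{proof}

All our counts of dimensions rest on an elementary fact.

\begin{lem}\label{lem:null}
Let $S\subset\R^n$ and $S'\subset\R^{n'}$ be bounded, where $n'\ge0$, and let $\beta\in(0,1]$. Suppose that $F\colon S\times S'\to\R^D$ satisfies $|F(x,z)-F(x',z')|\le C(|x-x'|^\beta+|z-z'|)$. If $n/\beta+n'<D$, the image of $F$ is a null set.
\end{lem}

\begin{proof}
Cover $S$ by cubes of side $\delta^{1/\beta}$ and $S'$ by cubes of side $\delta$. The image is then covered by $O(\delta^{-n/\beta-n'})$ sets of diameter $O(\delta)$.
\end{proof}

For functions that are real analytic in $x$, a result like the next one was obtained in \cite{AC16} by stratifying the zero sets in $x$. We solve for $\omega$ instead, and for this H\"older continuity in $x$ is enough.

\begin{prop}\label{prop:select}
Let $S\subset\R^n$ be compact, $U\subset\C$ be open and connected, and $\theta\colon S\times U\to\C^r$. Suppose that $\theta(x,\cdot)$ is holomorphic and not identically zero for every $x\in S$, and that $\|\theta(\cdot,\omega)\|_{C^{0,\beta}(S)}$ is locally bounded in $U$. If $N>n/\beta$, then almost every $(\omega_1,\dots,\omega_N)\in(U\cap\R)^N$ satisfies $\sum_j|\theta(x,\omega_j)|>0$ for all $x\in S$.
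\end{prop}

\begin{proof}
Let $\mathcal F$ be the countable family of the real and imaginary parts of the components of $\partial^j_\omega\theta$, $j\ge0$, restricted to real $\omega$. By Cauchy's estimates, each $f\in\mathcal F$ is continuous, and $\beta$-H\"older in $x$ locally uniformly in $\omega$.

Consider the triples $(f,B,I)$ in which $f\in\mathcal F$, $B$ is a ball with rational centre and radius, $I\subset U\cap\R$ is a compact interval with rational endpoints, and $c=\inf_{(B\cap S)\times I}|\partial_\omega f|$ is positive. If $(x,\omega)$ and $(x',\omega')$ are zeros of $f$ in $(B\cap S)\times I$, then
\[
c|\omega-\omega'|\le|f(x,\omega')-f(x,\omega)|=|f(x,\omega')-f(x',\omega')|\le C|x-x'|^\beta .
\]
Thus these zeros form the graph of a $\beta$-H\"older function defined on a subset of $S$. Let $\sigma_1,\sigma_2,\dots$ be the functions obtained from all the triples.

Suppose that $\theta(x,\omega)=0$ with $\omega$ real. This zero of $\theta(x,\cdot)$ has finite order, so $f(x,\omega)=0\ne\partial_\omega f(x,\omega)$ for some $f\in\mathcal F$. Hence $\omega=\sigma_i(x)$ for some $i$. It follows that every tuple violating the conclusion lies in the image of one of the countably many maps $(\sigma_{i_1},\dots,\sigma_{i_N})$. These images are null by Lemma~\ref{lem:null}.
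\end{proof}

In the interior, the exponent $\alpha$ can be improved by passing to harmonic coordinates. This gain of regularity is well known; see for instance \cite{OZ}.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
By Lemma~\ref{lem:residue}, there is no $x\in\Ob$ at which $\nabla u^g_\omega(x)$ vanishes for all $\omega$. Proposition~\ref{prop:select}, applied in boundary charts with $n=d-1$ and $\beta=\alpha$, settles the points of $\bo$ when $N>(d-1)/\alpha$. It remains to treat a neighbourhood of each $x_0\in\Omega$, since countably many of them cover $\Omega$.

Let $F=(F_1,\dots,F_d)$ solve $\dv(a\nabla F_i)=0$ in $B(x_0,r)$, with $F_i=x_i$ on the boundary. The Schauder estimates give $|DF-I|\le Cr^\alpha$, so for small $r$ the map $F$ is a $C^{1,\alpha}$ diffeomorphism near $x_0$. In a ball $B$ centred at $F(x_0)$, the function $\tilde u_\omega=u^g_\omega\circ F^{-1}$ solves $-\dv(\tilde a\nabla\tilde u_\omega)=\omega\tilde q\tilde u_\omega$, where $\tilde a\in C^{0,\alpha}$ is symmetric and uniformly elliptic and $\tilde q$ is bounded. The coordinate functions solve this equation with $\omega=0$, which means that the columns of $\tilde a$ are divergence free. Therefore $\dv(\tilde a\nabla w)=\tilde a:D^2w$ for all $w\in W^{2,p}_{\rm loc}(B)$.

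Take $p>d$. By \cite[Corollary 9.18]{GT} there is $w\in W^{2,p}_{\rm loc}(B)\cap C(\overline B)$ such that $-\tilde a:D^2w=\omega\tilde q\tilde u_\omega$ in $B$ and $w=\tilde u_\omega$ on $\partial B$. Then $\dv(\tilde a\nabla(w-\tilde u_\omega))=0$, and $w=\tilde u_\omega$ by the maximum principle. The interior $W^{2,p}$ estimate now bounds $\nabla\tilde u_\omega$ in $C^{0,1-d/p}$ on a smaller ball, locally uniformly in $\omega$. For large $p$ we have $d/(1-d/p)<d+1$, and Proposition~\ref{prop:select} applies to $\theta=\nabla\tilde u_\omega$. The critical points of $\tilde u_\omega$ are the images of those of $u^g_\omega$, so the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We call a set $\B\subset X^m$ \emph{thin} if there is a finite-dimensional subspace $V\ne\{0\}$ of $X^m$ such that $\{H\in V:G+H\in\B\}$ is a null subset of $V$ for every $G\in X^m$. A thin set has empty interior.

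\begin{lem}\label{lem:thin}
Let $x_0\in\Omega$ and $n=d$, or $x_0\in\bo$ and $n=d-1$; neighbourhoods are taken in $\Omega$ or in $\bo$, respectively. For $x$ in a neighbourhood of $x_0$, let $P(x)\colon X^m\to\R^D$ be linear, and suppose that $x\mapsto P(x)G$ is $\beta$-H\"older for every $G$ and that $P(x_0)$ is onto. Let $Z\subset\R^D$ be contained in countably many smooth submanifolds of codimension larger than $n/\beta$. Then $x_0$ has a compact neighbourhood $S$ such that $\{G:P(x)G\in Z\text{ for some }x\in S\}$ is thin.
\end{lem}

\begin{proof}
Choose $V$ such that $P(x_0)|_V$ is an isomorphism onto $\R^D$. On a small $S$, the inverse $Q(x)=(P(x)|_V)^{-1}$ exists and is $\beta$-H\"older. If $H\in V$ and $P(x)(G+H)=z$, then
\begin{equation}\label{eq:H}
H=Q(x)\bigl(z-P(x)G\bigr).
\end{equation}
We conclude by Lemma~\ref{lem:null}, applied in countably many charts.
\end{proof}

For the rest of this section $a$ is Lipschitz. The solutions then belong to $W^{2,p}_{\rm loc}(\Omega)$ for every $p<\infty$ and satisfy
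\begin{equation}\label{eq:nondiv}
a:D^2u+(\dv a)\cdot\nabla u+\omega qu=0\quad\text{almost everywhere.}
\end{equation}
Fix $p>d$ and write $B_r=B(0,r)$. The next lemma follows the scheme of \cite{BU}; see also \cite[Section 3]{AC22}.

\begin{lem}\label{lem:runge}
Let $\omega\in\R\setminus\Sigma$. The map $J_\omega(x)\colon X\to\R^{d+1}$ is onto for every $x\in\Ob$. Moreover, if $x\in\Omega$ and $h$ is a polynomial of degree at most two with $a(x):D^2h=0$, there exist $g_r\in X$ such that $u^{g_r}_\omega(x+r\,\cdot)\to h$ in $W^{2,p}(B_1)$ as $r\to0$.
\end{lem}

\begin{proof}
Extend $a$ and $q$ to $\R^d$, preserving \eqref{eq:ell} and the symmetry and Lipschitz continuity of $a$. By unique continuation, each Dirichlet eigenvalue in $B_R$ is strictly decreasing in $R$. So we can fix $R$ such that $\Ob\subset B_R$ and $\omega$ is not an eigenvalue in $B_R$. The Runge property then holds: every $H^1$ solution in a ball $B\Subset B_R$ is the limit in $L^2(B)$ of solutions in $B_R$ (see \cite{Lax} and \cite[Proposition 1]{A22}).

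Let $x\in\Ob$, and let $h$ be as in the statement. Set $a_r=a(x+r\,\cdot)$ and $q_r=q(x+r\,\cdot)$. For small $r$, let $h_r$ solve $\dv(a_r\nabla h_r)+r^2\omega q_rh_r=0$ in $B_2$ with $h_r=h$ on $\partial B_2$. The same operator applied to $h$ is $O(r)$ in $L^\infty(B_2)$. By the energy estimate and the interior $W^{2,p}$ estimate, $\|h_r-h\|_{W^{2,p}(B_1)}=O(r)$. The Runge property and the interior estimate provide a solution $u_r$ in $B_R$ with $\|u_r(x+r\,\cdot)-h_r\|_{W^{2,p}(B_1)}\le r$. Its restriction $g_r$ to $\Ob$ belongs to $X$, and $u^{g_r}_\omega=u_r$ in $\Ob$. This proves the second claim. Since $W^{2,p}(B_1)\subset C^1(\overline{B_1})$, the choices $h=1,z_1,\dots,z_d$ prove the first one.
\end{proof}

By this lemma, the linear map
\[
g\in X\longmapsto\bigl(\nabla u^g_{\omega_1}(x),\nabla u^g_{\omega_2}(x)\bigr)\in\R^{2d}
\]
has rank at least $d$. This is one less than Lemma~\ref{lem:thin} requires. Let $E$ be the set of those $x\in\Omega$ at which the rank equals $d$. It is relatively closed in $\Omega$.

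\begin{prop}\label{prop:null}
If $\omega_1,\omega_2\in\R\setminus\Sigma$ are distinct, then $E$ has measure zero.
\end{prop}

\begin{proof}
Write $u_j=u^g_{\omega_j}$. By Lemma~\ref{lem:runge}, each point of $\Omega$ lies in a ball $B\Subset\Omega$ for which there are $g_1,\dots,g_d\in X$ such that the matrix $W_1=(\nabla u^{g_1}_{\omega_1},\dots,\nabla u^{g_d}_{\omega_1})$ is invertible in $\overline B$. It is enough to prove that $E'=E\cap B$ is null. Define $W_2$ in the same way with $\omega_2$, and set $M=W_2W_1^{-1}\in W^{1,p}(B)$. At a point of $E'$, the images of $g_1,\dots,g_d$ span the range of the above linear map. Hence
\begin{equation}\label{eq:M}
\nabla u_2=M\nabla u_1\quad\text{in $E'$, for every $g\in X$.}
\end{equation}
Lemma~\ref{lem:runge}, applied to $\omega_2$, shows that $M$ is invertible in $E'$. We shall differentiate identities on $E'$ several times, which is legitimate because the gradient of a Sobolev function vanishes almost everywhere on its zero set.

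We first show that $M$ is a multiple of the identity at every density point $x\in E'$. Differentiating \eqref{eq:M} and using the symmetry of $D^2u_2$, we obtain
\[
|MD^2u_1-(MD^2u_1)^T|\le C|\nabla M||\nabla u_1|\quad\text{a.e. in }E'.
\]
Let $\Xi$ be a symmetric matrix with $a(x):\Xi=0$, and take $g=g_r$ from Lemma~\ref{lem:runge} with $h(z)=\frac12\Xi z\cdot z$. The last inequality is invariant under scaling, so it holds for $M_r=M(x+r\,\cdot)$ and $u_1(x+r\,\cdot)$ almost everywhere in $E_r=\{z\in B_1:x+rz\in E'\}$. As $r\to0$, we have $|E_r|\to|B_1|$, $M_r\to M(x)$ uniformly, and $\|\nabla M_r\|_{L^p(B_1)}\le r^{1-d/p}\|\nabla M\|_{L^p(B)}\to0$. Integrating over $E_r$ and passing to the limit, we see that $M(x)\Xi$ is symmetric.

Set $M'=a(x)^{1/2}M(x)a(x)^{-1/2}$. We have shown that $M'\Xi'$ is symmetric for every symmetric and trace-free $\Xi'$. Since $d\ge3$, for every $e\neq0$ there is such a $\Xi'$ whose kernel is $\R e$. Then $\Xi'M'^Te=M'\Xi'e=0$, so $e$ is an eigenvector of $M'^T$. As $e$ is arbitrary, $M'$ and $M(x)$ are multiples of the identity.

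Let $\mu=M_{11}\in W^{1,p}(B)$. The following identities hold almost everywhere in $E'$, for each $g$. We know that $\mu\ne0$ and $\nabla u_2=\mu\nabla u_1$, whence
\[
D^2u_2=\mu D^2u_1+\nabla u_1\otimes\nabla\mu .
\]
By symmetry, $\nabla\mu$ and $\nabla u_1$ are parallel. Taking $g=g_1$ and $g=g_2$ gives $\nabla\mu=0$, and so $D^2u_2=\mu D^2u_1$. Comparing the equations \eqref{eq:nondiv} for $u_1$ and $u_2$, we get $\omega_2u_2=\omega_1\mu u_1$. One more differentiation yields
\[
(\omega_2-\omega_1)\,\mu\nabla u_1=0 .
\]
For $g=g_1$ the left-hand side is non-zero almost everywhere in $E'$. Therefore $|E'|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For a compact set $S\subset\Ob$, let $\B(S)$ be the set of those $g$ for which \eqref{eq:two} fails at some $x\in S$. It is closed in $X$. By Baire's theorem, it suffices to cover $\Omega$, and also $\bo$ if $\alpha>1-1/d$, by countably many compact sets $S$ such that $\B(S)$ is thin.

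If $x_0\in\Omega\setminus E$, let $P(x)g$ consist of $d+1$ components of $(\nabla u^g_{\omega_1}(x),\nabla u^g_{\omega_2}(x))$, selected so that $P(x_0)$ is onto. Lemma~\ref{lem:thin}, with $Z=\{0\}$ and $\beta\in(\frac d{d+1},1)$, gives a suitable neighbourhood $S$ of $x_0$.

In the two remaining cases take $P(x)g=\nabla u^g_{\omega_1}(x)$, which is onto by Lemma~\ref{lem:runge}. If $x_0\in\bo$, Lemma~\ref{lem:thin} applies with $Z=\{0\}$ and $\beta=\alpha$, because $d>(d-1)/\alpha$. If $x_0\in E$, choose $V$ and $Q$ as in the proof of that lemma, and let $S$ be the intersection of $E$ with a small closed ball centred at $x_0$. By \eqref{eq:H}, the set $\{H\in V:g+H\in\B(S)\}$ is contained in the image of $S$ under $x\mapsto-Q(x)P(x)g$. This is a continuous $W^{1,p}$ map between $d$-dimensional spaces, with $p>d$, and such maps send null sets to null sets \cite{MM}. By Proposition~\ref{prop:null}, $\B(S)$ is thin.

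Each of the sets $\Omega\setminus E$, $E$ and $\bo$ is covered by countably many of these relative neighbourhoods.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adm}]
The set is open because $\Ob$ is compact and each map $(g,x)\mapsto\nabla\Pi_\lambda g(x)$ is continuous. By the Hopf lemma in $C^{1,\alpha}$ domains \cite{Sab}, $\psi_1$ has no zeros on $\bo$. Hence a generic $g$ satisfies both $(g,\psi_1)_{L^2(\bo)}\ne0$ and \eqref{eq:two} in $\Omega$, for a fixed pair of frequencies. The first property gives $\nabla\Pi_{\lambda_1}g\ne0$ on $\bo$. By Lemma~\ref{lem:residue}, the second one excludes common zeros of the fields $\nabla\Pi_\lambda g$ in $\Omega$.
\end{proof}

\section{The Independence of the Jets at Different Frequencies}\label{sec:indep}

In this section and in the next one, $\Omega$, $a$ and $q$ are of class $C^{1,1}$. We write $\nabla_\tau$ for the tangential gradient on $\bo$. Our goal is the following result.

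\begin{prop}\label{prop:indep}
Let $N\ge1$.
\begin{enumerate}
\item For every $x\in\Omega$, with at most one exception, there exist $\omega_1,\dots,\omega_N<0$ such that $g\mapsto(J_{\omega_j}(x)g)_{j=1}^N$ maps $X$ onto $(\R^{d+1})^N$.
\item For every $x\in\bo$ there exist $\omega_1,\dots,\omega_N<0$ such that the map $g\mapsto\bigl(\nabla_\tau g(x),(\partial_\nu u^g_{\omega_j}(x))_{j=1}^N\bigr)$ sends $X$ onto $T_x\bo\times\R^N$.
\end{enumerate}
\end{prop}

These negative frequencies are only auxiliary, and are unrelated to those in Theorem~\ref{thm:jac}. The proof uses boundary values concentrated near a point $y$. For $\omega=-k^2$ and large $k$, the size of the jet at $x$ is governed by a Riemannian distance from $x$ to $y$, and its direction by the geodesic joining the two points. Different distances give different rates of decay, which cannot cancel.

Set $A=a/q\in C^{1,1}$ and $b=q^{-1}\dv a\in C^{0,1}$. Extend $A$ to a symmetric, positive definite $C^{1,1}$ field on $\R^d$, constant outside a compact set. Let $\rho$ be the distance on $\R^d$ of the metric $\langle\xi,\xi'\rangle_z=A(z)^{-1}\xi\cdot\xi'$. Shortest paths exist and solve the geodesic equation, whose coefficients are Lipschitz. So geodesics are determined by their initial data and depend on them in a locally Lipschitz way. We parametrize them by arc length. For $x\in\Omega$ and $y\in\bo$, let $\rho_\Omega(x,y)$ be the infimum of the lengths of the curves from $x$ to $y$ that lie in $\Omega$ except for their endpoint. We have $c|x-y|\le\rho(x,y)\le\rho_\Omega(x,y)\le C|x-y|$.

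Given $y\in\bo$ and $\delta>0$, a \emph{$(y,\delta)$-bump} is a smooth function $g\colon\R^d\to[0,1]$ with $g(y)=1$ and with support in $\{\rho(\cdot,y)<\delta\}$. For such a $g$ and $k\ge1$ set
\[
w_k=u^g_{-k^2},\qquad v_k=-k^{-1}\log w_k .
\]
By the maximum principle, $0<w_k\le1$ in $\Omega$. The equation $A:D^2w_k+b\cdot\nabla w_k=k^2w_k$ becomes
\begin{equation}\label{eq:eik}
k^{-1}(A:D^2v_k+b\cdot\nabla v_k)=A\nabla v_k\cdot\nabla v_k-1,
\end{equation}
and $v_k\in C^2(\Omega)\cap W^{3,d}_{\rm loc}(\Omega)$ by \cite[Theorem 9.19]{GT}. After rescaling a ball of radius at most $1/k$ to unit size, the coefficients of the equation for $w_k$ are bounded in $C^{0,1}$ uniformly in $k$. Thus, for each $\kappa\in(0,1]$, the Harnack inequality and the Schauder estimates give
\begin{equation}\label{eq:harnack}
|\nabla v_k(x)|+k^{-1}|D^2v_k(x)|\le C_\kappa\qquad\text{if }\dist(x,\bo)\ge\kappa/k,
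\end{equation}
where $C_\kappa$ is independent of $k$ and $g$, and $\dist$ is the Euclidean distance. In the same way, the local $C^{1,\alpha}$ estimates up to the boundary \cite[Section 8.11]{GT} give
\begin{equation}\label{eq:bdry}
\|\nabla w_k\|_{\infty}\le C_gk,\qquad
|\nabla w_k(x)|\le Ck\sup_{\Omega\cap B(x,1/k)}w_k,
\end{equation}
where the second bound holds at the points $x\in\bo$ such that $g=0$ in $B(x,1/k)$.

The following is a local version of Varadhan's formula \cite{Var}. The PDE approach to such limits is developed in \cite{EI}.

\begin{lem}\label{lem:varadhan}
Let $g$ be a $(y,\delta)$-bump. As $k\to\infty$,
\[
\rho(x,y)-\delta-o(1)\le v_k(x)\le\rho_\Omega(x,y)+o(1).
\]
The lower bound is uniform in $\Omega$, and the upper bound is locally uniform in $\Omega$.
\end{lem}

\begin{proof}
The function $f=\rho(\cdot,y)-\delta$ satisfies $A\nabla f\cdot\nabla f\le1$ almost everywhere. Let $\varepsilon>0$. We mollify $f$, multiply it by a constant slightly less than one and subtract a small constant. This produces a smooth $\chi$ such that $f-\varepsilon\le\chi\le f$ and $A\nabla\chi\cdot\nabla\chi<1$ in $\Ob$. For large $k$,
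\[
(A:D^2+b\cdot\nabla-k^2)e^{-k\chi}=\bigl(k^2(A\nabla\chi\cdot\nabla\chi-1)+O(k)\bigr)e^{-k\chi}\le0 .
\]
Moreover, $e^{-k\chi}\ge g$ on $\bo$. Hence $w_k\le e^{-k\chi}$, which is the lower bound.

By \eqref{eq:bdry} there is $\kappa\in(0,1]$ such that $w_k(y-\kappa\nu(y)/k)\ge1/2$ for large $k$. By the interior ball condition, $y-t\nu(y)$ is at distance $t$ from $\bo$ for $0<t\le t_0$. So \eqref{eq:harnack} implies
\[
0\le v_k(y-t\nu(y))\le k^{-1}\log2+C_\kappa t,\qquad \kappa/k\le t\le t_0 .
\]
Together with \eqref{eq:harnack} and the connectedness of $\Omega$, this shows that every sequence $k\to\infty$ has a subsequence along which $v_k$ converges locally uniformly to some $v$. The left-hand side of \eqref{eq:eik} tends to zero in the sense of distributions, because $A$ is Lipschitz and $\nabla v_k$ is locally bounded. By weak lower semicontinuity, $A\nabla v\cdot\nabla v\le1$ almost everywhere. Hence the variation of $v$ along a curve in $\Omega$ is at most the length of the curve, and $v$ extends continuously to $\Ob$. The last display gives $v(y)=0$. Therefore $v\le\rho_\Omega(\cdot,y)$.
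\end{proof}

To pass from $v_k$ to its gradient we use a flatness estimate, in the spirit of the one of Evans and Smart \cite{ES} for the regularized infinity Laplacian.

\begin{lem}\label{lem:flat}
There exists $C_*>0$, depending only on $\Omega$, $a$ and $q$, with the following property. Let $g$ be a bump, $0<r\le\eta\le1$ and $B=B(x,r)\Subset\Omega$. Let $k\ge1/r$ satisfy $\dist(B,\bo)\ge1/k$. If $s\in\R$ and $p\in\R^d$ are such that $A(x)p\cdot p=1$ and
\[
|v_k(z)-s-p\cdot(z-x)|\le\eta^2r,\qquad z\in B,
\]
then $|\nabla v_k(x)-p|\le C_*\sqrt\eta$.
\end{lem}

\begin{proof}
Set $f(z)=v_k(z)-s-p\cdot(z-x)$, and consider the linearization of \eqref{eq:eik},
\[
\LL=k^{-1}(A:D^2+b\cdot\nabla)-2A\nabla v_k\cdot\nabla .
\]
By \eqref{eq:eik}, the Lipschitz continuity of $A$ and $k^{-1}\le r$, in $B$ we have
\[
-\LL f=A\nabla f\cdot\nabla f+(1-Ap\cdot p)+k^{-1}b\cdot p\ge c|\nabla f|^2-Cr .
\]
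Differentiating \eqref{eq:eik} in a unit direction $e$ gives, almost everywhere,
\[
\LL\,\partial_ef=(\partial_eA)\nabla v_k\cdot\nabla v_k-k^{-1}(\partial_eA:D^2v_k+\partial_eb\cdot\nabla v_k).
\]
So \eqref{eq:harnack} with $\kappa=1$ yields $|\LL\,\partial_ef|\le C$, as well as $|\nabla f|\le C_0$ and $\bigl|\LL|z-x|^2\bigr|\le Cr$ in $B$. Define
\[
\Phi(z)=\partial_ef(z)-\frac{f(z)}{\eta r}-(2C_0+3)\frac{|z-x|^2}{r^2}.
\]
The middle term is bounded by $\eta\le1$. Hence $\Phi<\Phi(x)$ on $\partial B$, and $\Phi$ attains its maximum at an interior point $z_0$. Since $r\le\eta$, the above bounds give
\[
r\,\LL\Phi\ge\frac c\eta|\nabla f|^2-C\quad\text{a.e. in }B.
\]
If the right-hand side were positive at $z_0$, we would have $\LL\Phi>0$ near $z_0$, against the strong maximum principle for $W^{2,d}$ functions \cite[Theorem 9.6]{GT}. Thus $|\nabla f(z_0)|\le C\sqrt\eta$, and
\[
\partial_ef(x)\le\Phi(x)+\eta\le\Phi(z_0)+\eta\le C\sqrt\eta+2\eta .
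\]
Since $e$ is arbitrary, the lemma follows.
\end{proof}

We now need two geometric lemmata. For $x\in\Omega$, let $\Gamma(x)$ be the set of the points of $\bo$ that are nearest to $x$ with respect to $\rho$.

\begin{lem}\label{lem:geo}
Let $x\in\Omega$ and $y_0\in\Gamma(x)$. The shortest path from $x$ to $y_0$ is unique. Moreover, $y_0$ has a neighbourhood in $\bo$ with the following property. If $\ell$ is a non-zero affine function on $\R^d$, then for almost every $y$ in this neighbourhood:
\begin{enumerate}
\item $\rho_\Omega(\cdot,y)=\rho(\cdot,y)$ near $x$;
\item $\rho(\cdot,y)$ is differentiable at $x$, and its gradient $p(y)$ at $x$ satisfies $A(x)p(y)\cdot p(y)=1$;
\item $\ell(p(y))\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $R=\rho(x,y_0)$. Let $(z,y)$ be close to $(x,y_0)$, and let $\gamma\colon[0,L]\to\R^d$ be a shortest path from $z$ to $y$. Expanding the length of $\gamma(t)+(1-t/L)h+(t/L)h'$, for small $h$ and $h'$ we obtain
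\begin{equation}\label{eq:var}
\rho(z+h,y+h')\le\rho(z,y)-\langle\dot\gamma(0),h\rangle_z+\langle\dot\gamma(L),h'\rangle_y+C(|h|^2+|h'|^2),
\end{equation}
with a uniform constant $C$.

Denote by $\gamma_\vartheta$ the geodesic that leaves $x$ with unit velocity $\vartheta$. A shortest path from $x$ to $y_0$ stays in $\Omega$ before time $R$. By \eqref{eq:var} and the minimality of $y_0$, its final velocity is the outer unit normal for the metric. So this path is unique; call it $\gamma_{\vartheta_0}$. By compactness, the shortest paths from $z$ to $y$ converge to $\gamma_{\vartheta_0}$ in $C^1$ as $(z,y)\to(x,y_0)$. A defining function of $\Omega$, negative inside, is therefore strictly increasing along their final part, while the remaining part lies in $\Omega$. Consequently, if $y\in\bo$ and $(z,y)$ is close to $(x,y_0)$, these paths lie in $\Omega$ except for their endpoint, where they point outwards. This proves (1).

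By Rademacher's theorem, the restriction of $\rho(x,\cdot)$ to $\bo$ is differentiable at almost every $y$. At such a point, \eqref{eq:var} with $z=x$ and $h=0$ determines the tangential component of the final velocity of any shortest path from $x$. This velocity has unit length and points outwards, so it is completely determined. Hence there is only one shortest path $\gamma_{\vartheta(y)}$ from $x$ to $y$, and the shortest paths from $z$ to $y$ converge to it as $z\to x$. Applying \eqref{eq:var} with $h'=0$, once from $x$ to $z$ and once from $z$ to $x$, we obtain (2) with $p(y)=-A(x)^{-1}\vartheta(y)$.

By transversality, for $\vartheta$ near $\vartheta_0$ there is exactly one time $t(\vartheta)$ near $R$ at which $\gamma_\vartheta$ meets $\bo$, and the map $\vartheta\mapsto\gamma_\vartheta(t(\vartheta))$ is Lipschitz. It sends $\vartheta(y)$ to $y$. The unit vectors $\vartheta$ such that $\ell(-A(x)^{-1}\vartheta)=0$ lie in a hyperplane section of an ellipsoid, which has zero $(d-1)$-dimensional measure. Their image in $\bo$ is a null set, and (3) follows.
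\end{proof}

\begin{lem}\label{lem:centre}
There is at most one $x\in\Omega$ for which $\Gamma(x)$ is open in $\bo$.
\end{lem}

\begin{proof}
Suppose that $\Gamma(x)$ is open, and let $R=\rho(x,\bo)$. Then $\Gamma(x)$ is a compact $(d-1)$-manifold without boundary. Associate with $y\in\Gamma(x)$ the initial velocity of the unique shortest path from $x$ to $y$. This map is continuous by uniqueness, and injective because $y$ is reached at time $R$. By invariance of domain, its image is the whole unit sphere at $x$. So every geodesic from $x$ lies on $\bo$ at time $R$.

It follows that no point of $\Omega$ is at distance $R$ from $x$. As $\Omega$ is connected, $\rho(x,x')<R$ for all $x'\in\Omega$. Prolonging a shortest path from $x$ to $x'$, we get $\rho(x',\bo)\le R-\rho(x,x')$. Hence $x$ is the only maximum point of $\rho(\cdot,\bo)$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
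Both parts use the following observation. Let $L_k$ be linear functionals on $X$, indexed by a sequence $k\to\infty$. Suppose that $g_0,\dots,g_n\in X$ are such that, for each $i$, all the limit points of $-k^{-1}\log|L_kg_i|$ in $[-\infty,\infty]$ lie in a compact interval $I_i\subset\R$, and that these intervals are disjoint. In a non-trivial linear combination of the $L_kg_i$, one term then dominates all the others. Every subspace $Y\subset X$ of codimension $n$ contains a non-trivial combination of $g_0,\dots,g_n$, so $L_k|_Y\neq0$ for large $k$.

(1) By Lemma~\ref{lem:centre} we may assume that $\Gamma(x)$ is not open. It suffices to show that, for every subspace $Y\subset X$ of finite codimension $n$, the map $J_{-k^2}(x)|_Y$ is onto for some $k\ge1$. The claim then follows by induction on $N$, taking for $Y$ the kernel of the map already constructed.

If this fails, for every $k\in\N^*$ there is a unit vector $(c_k,\xi_k)\in\R\times\R^d$ such that
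\[
L_kg=c_ku^g_{-k^2}(x)-k^{-1}\xi_k\cdot\nabla u^g_{-k^2}(x)
\]
vanishes on $Y$. We pass to a subsequence along which $(c_k,\xi_k)\to(c,\xi)$, and set $\ell(p)=c+\xi\cdot p$. If $g$ is a bump, then
\begin{equation}\label{eq:Lk}
L_kg=e^{-kv_k(x)}\bigl(c_k+\xi_k\cdot\nabla v_k(x)\bigr).
\end{equation}
Take a point $y_0\in\Gamma(x)$ that is not interior to $\Gamma(x)$. On a small connected neighbourhood of $y_0$ in $\bo$, the continuous function $\rho(x,\cdot)$ is not constant, so it takes infinitely many values on every dense subset. Hence there are points $y^0,\dots,y^n$ that satisfy the three conclusions of Lemma~\ref{lem:geo} and have distinct distances $\rho_i=\rho(x,y^i)$. Set $p_i=p(y^i)$.

Choose $\eta\in(0,1]$ such that $\ell$ has no zeros in the closed balls of radius $C_*\sqrt\eta$ centred at the $p_i$. Next, choose $r\le\eta$ such that $B(x,r)\Subset\Omega$ and, for all $i$ and $z\in B(x,r)$,
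\[
\rho_\Omega(z,y^i)=\rho(z,y^i),\qquad|\rho(z,y^i)-\rho_i-p_i\cdot(z-x)|\le\eta^2r/3 .
\]
Finally, choose $\delta\le\eta^2r/3$ such that the intervals $I_i=[\rho_i-\delta,\rho_i]$ are disjoint, and let $g_i$ be a $(y^i,\delta)$-bump. For $g=g_i$, Lemma~\ref{lem:varadhan} shows that the limit points of $v_k(x)$ lie in $I_i$, and that the hypotheses of Lemma~\ref{lem:flat} hold with $s=\rho_i$ and $p=p_i$ when $k$ is large. So $|\nabla v_k(x)-p_i|\le C_*\sqrt\eta$, and the last factor in \eqref{eq:Lk} is bounded and stays away from zero. By the initial observation, $L_k|_Y\ne0$ for large $k$, a contradiction.

(2) The map $g\mapsto\nabla_\tau g(x)$ is onto. By the same induction, it suffices to show that the functionals $L_kg=\partial_\nu u^g_{-k^2}(x)$ do not all vanish on a subspace of finite codimension. For small $r>0$, pick $y\in\bo$ with $|y-x|=r$ and a $(y,\rho(x,y)/2)$-bump $g$. We claim that
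\begin{equation}\label{eq:rates}
e^{-C_2kr}\le|L_kg|\le e^{-C_1kr}\qquad\text{for large }k,
\end{equation}
where $C_1,C_2>0$ are independent of $r$. We can then choose any number of radii for which the intervals $[C_1r,C_2r]$ are disjoint, and conclude by the initial observation.

The upper bound follows from \eqref{eq:bdry} and the lower bound in Lemma~\ref{lem:varadhan}. For the other one, let $z_0=x-r\nu(x)$, so that $B(z_0,r)\subset\Omega$. Lemma~\ref{lem:varadhan} gives $w_k\ge e^{-Ckr}$ on $\overline{B(z_0,r/2)}$ for large $k$. Fix $\mu>0$ such that $\mu^2A\ge2I$, and set $h(z)=e^{-\mu k|z-z_0|}-e^{-\mu kr}$. In the annulus $r/2<|z-z_0|<r$ we have $0\le h\le1$ and, for large $k$,
\[
(A:D^2+b\cdot\nabla-k^2)h\ge(k^2-C\mu k/r)\,e^{-\mu k|z-z_0|}\ge0 .
\]
By comparison, $w_k\ge e^{-Ckr}h$ in the annulus. Both sides vanish at $x$, whence $|\partial_\nu w_k(x)|\ge\mu k\,e^{-(C+\mu)kr}$. This proves \eqref{eq:rates}.
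\end{proof}

\section{Proof of Theorem~\ref{thm:jac}}\label{sec:jac}

For $G=(g_1,\dots,g_m)\in X^m$, define
\[
\theta^G(x,\omega)=\zeta\bigl(J_\omega(x)g_1,\dots,J_\omega(x)g_m\bigr),\qquad x\in\Ob,\ \omega\in\C\setminus\Sigma .
\]
This function is holomorphic in $\omega$. Locally uniformly in $\omega$, it is $\alpha$-H\"older in $\Ob$ and Lipschitz on the compact subsets of $\Omega$. For a compact set $S\subset\Ob$, the set
\[
\B(S)=\{G\in X^m:\theta^G(x,\cdot)\equiv0\text{ for some }x\in S\}
\]
is closed. Fix an integer $N>d/\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
(1) Each point of $Z=\zeta^{-1}(0)\subset(\R^{d+1})^m$ is a regular zero of $\zeta$ or of one of its partial derivatives. So $Z$ is contained in finitely many smooth hypersurfaces, and $Z^N$ in finitely many submanifolds of codimension $N$.

Let $x_0\in\Omega$ be different from the exceptional point of Proposition~\ref{prop:indep}, and let $\omega_1,\dots,\omega_N$ be the frequencies found there. The map $P(x)G=(J_{\omega_j}(x)g_i)_{i,j}$ is onto at $x_0$, and $\theta^G(x,\cdot)\equiv0$ implies $P(x)G\in Z^N$. By Lemma~\ref{lem:thin} with $\beta=\alpha$, the set $\B(S)$ is thin for a compact neighbourhood $S$ of $x_0$. If there is an exceptional point $x_*$, then $\B(\{x_*\})$ is thin as well, because $Z$ is a null set and $J_0(x_*)$ is onto by Lemma~\ref{lem:runge}.

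Countably many of these sets cover $\Omega$. Hence, for a generic $G$, there is no $x\in\Omega$ such that $\theta^G(x,\cdot)\equiv0$. We conclude by applying Proposition~\ref{prop:select}, with $n=d$, $\beta=1$ and $d+1$ frequencies, on countably many closed balls that cover $\Omega$.

(2) Now $m=d$ and $\theta^G$ is the Jacobian. Near a point $x_0\in\bo$, choose a Lipschitz, positively oriented orthonormal frame $(\tau_1,\dots,\tau_{d-1},\nu)$ along $\bo$. With the frequencies of Proposition~\ref{prop:indep}(2), let $P(x)G=(t,s_1,\dots,s_N)$, where
\[
t=(\partial_{\tau_l}g_i(x))_{i,l}\in\R^{d\times(d-1)},\qquad s_j=(\partial_\nu u^{g_i}_{\omega_j}(x))_i\in\R^d .
\]
Then $P(x_0)$ is onto and $\theta^G(x,\omega_j)=\det(t,s_j)$. The set
\[
Z'=\{(t,s_1,\dots,s_N):t\text{ has rank }d-1,\ \det(t,s_j)=0\text{ for all }j\}
\]
is a smooth submanifold of codimension $N$, since the $j$-th equation is linear and non-trivial in $s_j$. By Lemma~\ref{lem:thin}, $\I\cap\B(S)$ is thin for a compact neighbourhood $S$ of $x_0$ in $\bo$.

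Together with the proof of (1), this shows that $\I\cap\B(\Ob)$ is a countable union of relatively closed subsets of $\I$ with empty interior. By Baire's theorem, the open set $\I\setminus\B(\Ob)$ is dense in $\I$. For $G$ in this set we apply Proposition~\ref{prop:select} in $\Omega$ as before, and in boundary charts with $n=d-1$ and $\beta=\alpha$, which is possible because $d+1>(d-1)/\alpha$. Thus \eqref{eq:jac} holds for almost every tuple of frequencies. The set of these tuples is open, since $\Ob$ is compact.
\end{proof}

\section{The Optimality of the Number of Frequencies}\label{sec:sharp}

To prove Proposition~\ref{prop:sharp}, we construct a Jacobian that vanishes at the origin for all frequencies, and then show that any three of its zero sets still meet after a perturbation.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $a=\operatorname{diag}(a_1,a_2,a_3)$. Since $\sum_ia_i\partial_i^2\varphi_1(0)=-\lambda_1\varphi_1(0)\ne0$, after relabelling the axes we have $\partial_3^2\varphi_1(0)\neq0$. Take
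\[
G_0=(x_1,\;x_2,\;1+x_1x_3+x_2x_3),
\]
and let $\theta^G(x,\omega)$ denote the Jacobian. The solutions inherit the parity of their boundary values in each variable. Hence the gradient of the third solution vanishes at the origin, while $\nabla u^{x_i}_\omega(0)=c_i(\omega)e_i$ with $c_i(0)=1$. It follows that
\[
\theta^{G_0}(0,\omega)=0,\qquad\nabla_x\theta^{G_0}(0,\omega)=c_1(\omega)c_2(\omega)\,(F_1,F_2,F_3)(\omega),
\]
where $F_i(\omega)=\partial_i\partial_3u^{x_ix_3}_\omega(0)$ for $i=1,2$ and $F_3(\omega)=\partial_3^2u^1_\omega(0)$.

We check that $F_1$, $F_2$ and $F_3$ are linearly independent. The functions $1$ and $x_ix_3$ solve the equation with $\omega=0$, and only the first one is not orthogonal to $\varphi_1$. By \eqref{eq:resolvent} and interior regularity, $F_3$ has a pole at $\lambda_1$, whereas $F_1$ and $F_2$ do not. Moreover, for $i=1,2$ a direct computation gives
\[
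T(x_ix_3)=\kappa_i\,x_ix_3(1-|x|^2),\qquad\kappa_i=(2\tr a+4a_i+4a_3)^{-1}.
\]
So $F_i(\omega)=1+\kappa_i\omega+O(\omega^2)$ with $\kappa_1\neq\kappa_2$, and the independence follows. As a consequence, the Wronskian of the three holomorphic functions $c_1c_2F_i$ is non-zero at some $\omega_0\in(0,\lambda_1)$.

Fix a small circle centred at $\omega_0$. For real $\omega_1,\omega_2,\omega_3$ inside it, let $\Theta(x)\in\R^3$ be the vector of the divided differences
\[
\Theta_j(x)=\frac1{2\pi i}\oint\frac{\theta^G(x,\omega)}{(\omega-\omega_1)\cdots(\omega-\omega_j)}\,d\omega,\qquad j=1,2,3 .
\]
By Newton's interpolation formula, $\Theta(x)=0$ implies $\theta^G(x,\omega_j)=0$ for all $j$. When $G=G_0$ and $\omega_1=\omega_2=\omega_3=\omega_0$, we have $\Theta=(\theta^{G_0},\partial_\omega\theta^{G_0},\frac12\partial^2_\omega\theta^{G_0})(\cdot,\omega_0)$. By the choice of $\omega_0$, this field has a non-degenerate zero at the origin, so its degree on a small ball $B\Subset\Omega$ is $\pm1$.

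By the maximum principle for $u_0^g$, \eqref{eq:resolvent} and the interior estimates, $\Theta\in C(\overline B;\R^3)$ depends continuously on the three frequencies and on $G|_{\bo}\in C(\bo;\R^3)$. Thus there are $\varepsilon>0$ and an interval $\A$ around $\omega_0$ such that $\Theta$ has a zero in $B$ whenever $\omega_1,\omega_2,\omega_3\in\A$ and $\max_{\bo}|G-G_0|<\varepsilon$. Let $\mathcal O$ consist of those $G\in\I$ that satisfy this inequality. It is open. It is not empty, because every continuous map $S^2\to\R^3$ is a uniform limit of smooth immersions \cite[Section 5]{Hir}.
\end{proof}

While the numbers of frequencies are optimal in 3D, we do not know whether the regularity assumptions are. The proof of Corollary~\ref{cor:adm} relies on unique continuation, and so it does not cover a general H\"older continuous $a$. The proof of Theorem~\ref{thm:jac} uses the fact that geodesics do not branch, and we leave open whether that theorem holds for Lipschitz $a$ and bounded $q$. Finally, as in \cite{A16}, the positive lower bounds on $\Ob$ come from compactness and are not quantitative.

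\end{document}
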